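\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Direct Proof of Payne's Criterion for Soliton Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.\ L.\ Payne showed that a metric algebra satisfies the nilsoliton
condition exactly when the squares of its structure constants in a
Ricci eigenvector basis solve a linear system $Uv=-2\beta\one$. We
reduce the proof, in full generality, to one identity read off from the
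definitions. This shortens the known argument but rests on the same
facts. We then show that, for a nilsoliton with constant $\beta$, the
system holds in no other orthonormal basis. We also analyze its solution
space by linear algebra, in place of results from the theory of
Kac-Moody algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
An inner product on a nilpotent Lie algebra is a \emph{nilsoliton
metric} if $\Ric-\beta\Id$ is a derivation for some real number $\beta$.
By work of J.\ Heber and J.\ Lauret (\cite{heber}, \cite{lauret}), such
metrics give Ricci solitons and extend to Einstein metrics on solvable
groups. The main theorem of T.\ L.\ Payne's paper \cite{payne} turns the
nilsoliton condition into a linear system for the squares of the
structure constants.

Payne's proof has three stages. The first, in Section 3.1 of
\cite{payne}, derives R.\ Karidi's formula for the Ricci eigenvalues
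(\cite{karidi}) by splitting and reindexing a triple sum. The second, in
Section 6.1, follows Heber in identifying the diagonal derivations with
the kernel of a root matrix. The third, in Section 6.2, combines these
by a matrix computation. D.\ Conti and F.\ A.\ Rossi use the same three
stages for diagonal metrics of any signature on Lie algebras with a nice
basis (Section 1 of \cite{contirossi}), and H.\ Chen, Z.\ Chen and F.\
Zhu give an analogous criterion for generalized nilsolitons (Proposition
4.5 of \cite{ccz}). There is also a variational route: Lauret and C.\
Will observed that the system consists of the Lagrange equations for the
squared norm of the moment map (Section 2 of \cite{lauretwill}).

Here we compute the failure of $\Ric-\beta\Id$ to be a derivation. Each
of its coefficients turns out to be half a structure constant times the
error in one equation of the linear system. Both implications follow at
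once, with no preliminary statements.

The extent of this simplification should be stated plainly. Payne's
proof was already short and elementary, and our computation still
contains the observations of Karidi and Heber. For the main theorem we
offer a shorter arrangement of the argument; we have not found a proof
on a different principle. The change of method comes in the study of the
solutions of the system. There \cite{payne} invokes the trichotomy for
generalized Cartan matrices (Theorem 4.3 of \cite{kac}) and treats each
type separately. We need no such theorem, since the sign of one number
decides which case occurs.

\subsection{Summary of Results}
We use the terminology of \cite{payne}. A \emph{metric algebra}
$(\n_\mu,Q)$ is an $n$-dimensional real vector space with an inner
product $Q=\la\cdot,\cdot\ra$ and a skew-symmetric bilinear product
$\mu=[\cdot,\cdot]$. Neither nilpotency nor the Jacobi identity is
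assumed. For an orthonormal basis $\B=\{X_i\}_{i=1}^n$, set
\begin{equation}\label{ric}
\begin{split}
\ric(X,Z)={}&-\frac12\sum_{p}\la[X,X_p],[Z,X_p]\ra\\
&+\frac14\sum_{p,q}\la[X_p,X_q],X\ra\la[X_p,X_q],Z\ra .
\end{split}
\end{equation}
This symmetric form does not depend on $\B$. The \emph{nil-Ricci
endomorphism} is given by $\la\Ric X,Z\ra=\ric(X,Z)$; for a nilpotent
Lie algebra it is the Ricci endomorphism of the left-invariant metric.
An orthonormal basis that diagonalizes $\Ric$ is a \emph{Ricci
eigenvector basis}. The \emph{nilsoliton condition with constant
$\beta$} says that $\Ric-\beta\Id$ is a derivation.

Write $[X_i,X_j]=\sum_k\alpha_{ij}^kX_k$. Let $\Lambda$ be the set of
triples $(i,j,k)$ with $i<j$ and $\alpha_{ij}^k\ne0$, and let $m$ be its
size. The \emph{structure vector} $[\alpha^2]\in\R^m$ has the entries
$(\alpha_{ij}^k)^2$, indexed by $\Lambda$. The \emph{root matrix} $Y$ is
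the $m\times n$ matrix whose row $(i,j,k)$ is
$(\varepsilon_i+\varepsilon_j-\varepsilon_k)^T$, where
$\{\varepsilon_i\}$ is the standard basis of $\R^n$. The \emph{Gram
matrix} is $U=YY^T$. We write $\one$ for a column of ones of the
appropriate length, and call a vector \emph{positive} if all of its
entries are.

The main theorem is proved in Section \ref{criterion}.

\begin{theorem}[Payne, Theorem 1 of \cite{payne}]\label{main}
Let $\B$ be a Ricci eigenvector basis of a nonabelian metric algebra,
and let $\beta\in\R$. Then $\Ric-\beta\Id$ is a derivation if and only
if the Gram matrix and structure vector of $\B$ satisfy
$U[\alpha^2]=-2\beta\one$.
\end{theorem}

In the same section we show that the hypothesis on the basis cannot be
weakened.

\begin{theorem}\label{converse}
Suppose that a nonabelian metric algebra satisfies the nilsoliton
condition with constant $\beta$. Then $\beta<0$, and every orthonormal
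basis for which $U[\alpha^2]=-2\beta\one$ is a Ricci eigenvector basis.
\end{theorem}

In Section \ref{solutions} we fix $\beta<0$ and any nonempty set
$\Lambda$ of triples $(i,j,k)\in\{1,\dots,n\}^3$ with $i<j$. We form $Y$
and $U$ as above and study
\begin{equation}\label{system}
Uv=-2\beta\one .
\end{equation}
Let $\Omega_\Lambda$ be the set of products $\mu$ that have index set
$\Lambda$ in a fixed orthonormal basis $\B$.

\begin{theorem}\label{polytope}
Equation \eqref{system} is consistent, and its solutions form a
translate of $\ker U=\ker Y^T$. The sum $s=\one^Tv$ is positive and is
the same for all solutions $v$. The set $P$ of positive solutions is
either empty or the relative interior of a compact convex polytope of
dimension $\dim\ker U$.

The elements of $\Omega_\Lambda$ whose structure vectors solve
\eqref{system} form a set homeomorphic to $\{\pm1\}^m\times P$. Those
among them for which $\B$ is a Ricci eigenvector basis all have the same
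nil-Ricci endomorphism.
\end{theorem}

A square matrix is \emph{indecomposable} if no reordering of the indices
makes it block diagonal with more than one block.

\begin{theorem}\label{types}
Suppose that $U=cA+d\,\one\one^T$, where $c,d>0$ and the off-diagonal
entries of $A$ are nonpositive. Put $\nu=(-2\beta-ds)/c$. Then every
solution of \eqref{system} satisfies $Av=\nu\one$, and the following
hold.
\begin{enumerate}
\item[(Fin)] If $\nu>0$, then $A$ is positive definite, and
\eqref{system} has exactly one solution, which is positive.
\item[(Aff)] If $\nu=0$, then $A$ is positive semidefinite and singular.
If $A$ is also indecomposable, then \eqref{system} has exactly one
solution, which is positive and spans $\ker A$.
\item[(Ind)] If $\nu<0$, then $A$ is not positive semidefinite.
\end{enumerate}
When $\nu\ne0$, we have $\ker A=\ker U$, so \eqref{system} and
$Av=\nu\one$ have the same solutions.
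\end{theorem}

A symmetric indecomposable generalized Cartan matrix has finite, affine
or indefinite type according as it is positive definite, positive
semidefinite and singular, or neither (Chapter 4 of \cite{kac}). This
explains the labels and is not used in the proofs.

Theorems \ref{polytope} and \ref{types} recover Theorem 3 of
\cite{payne}, and Theorem 2 of \cite{payne} for Gram matrices, which is
the case that arises from metric algebras. Two points in the wording of
the arXiv version of those theorems need amending. In the affine case,
$Av=0$ has a line of solutions, of which only one solves \eqref{system}.
Also, the polytope need not be a simplex, as Example \ref{square} shows.
Y.\ Nikolayevsky already describes $P$ as the interior of a convex
polyhedron in Remark 1 of \cite{nikolayevsky}.

\section{The nilsoliton condition as a linear system}\label{criterion}

\subsection{Proof of Theorem \ref{main}}

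\begin{proof}
Put $\kappa_l=\ric(X_l,X_l)$. Column $l$ of $Y$ counts $+1$ for each
occurrence of $l$ as a lower index of $\alpha_{ij}^k$, and $-1$ for each
occurrence as the upper index. Hence, by the definition \eqref{ric},
\begin{equation}\label{column}
(Y^T[\alpha^2])_l
=\sum_{p,q}(\alpha_{lp}^q)^2-\sum_{p<q}(\alpha_{pq}^l)^2
=-2\kappa_l ,
\end{equation}
and so $(U[\alpha^2])_{ijk}=2(\kappa_k-\kappa_i-\kappa_j)$. The map
$D=\Ric-\beta\Id$ multiplies $X_l$ by $\kappa_l-\beta$. Therefore, for
$i<j$,
\begin{multline*}
D[X_i,X_j]-[DX_i,X_j]-[X_i,DX_j]\\
=\sum_{k\,:\,(i,j,k)\in\Lambda}
\bigl(\tfrac12(U[\alpha^2])_{ijk}+\beta\bigr)\,\alpha_{ij}^k\,X_k .
\end{multline*}
Every $\alpha_{ij}^k$ in this sum is nonzero. Thus the left side
vanishes for all $i<j$ if and only if $U[\alpha^2]=-2\beta\one$.
\end{proof}

The count includes triples with $k=i$ or $k=j$, where two of the
contributions cancel. Equation \eqref{column}, which is Karidi's
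formula, holds in every orthonormal basis. In the remaining proofs we
also use that $Y\one=\one$, since each row of $Y$ sums to one.

\subsection{Proof of Theorem \ref{converse}}
We compare the norm of $\Ric$ with that of its diagonal part, as in
Section 3 of \cite{lauretwill}. The negativity of $\beta$ and the
identity $\trace\Ric^2=\beta\trace\Ric$, obtained along the way, are
well known.

\begin{proof}
By \eqref{column}, every orthonormal basis satisfies
\[
-2\trace\Ric=\one^TY^T[\alpha^2]=\one^T[\alpha^2]>0 .
\]
If in addition $U[\alpha^2]=-2\beta\one$, then
\begin{equation}\label{norm}
\sum_l\ric(X_l,X_l)^2=\tfrac14[\alpha^2]^TU[\alpha^2]
=-\tfrac12\beta\,\one^T[\alpha^2]=\beta\trace\Ric .
\end{equation}
By Theorem \ref{main}, this applies to a Ricci eigenvector basis, and
gives $\trace\Ric^2=\beta\trace\Ric$. Since $\trace\Ric<0$, we have
$\Ric\ne0$ and hence $\beta<0$.

For any orthonormal basis with $U[\alpha^2]=-2\beta\one$, Equation
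\eqref{norm} now reads
\[
\sum_l\ric(X_l,X_l)^2=\trace\Ric^2=\sum_{l,p}\ric(X_l,X_p)^2 .
\]
Thus $\ric(X_l,X_p)=0$ whenever $l\ne p$.
\end{proof}

\subsection{An example}
In Theorem \ref{converse}, the constant in the linear system has to be
the nilsoliton constant.

\begin{example}
Let $X_1,\dots,X_4$ be orthonormal, with the single relation
$[X_1,X_2]=X_3+X_4$. In the basis $X_1$, $X_2$, $(X_3+X_4)/\sqrt2$,
$(X_3-X_4)/\sqrt2$ we have $\Ric=\diag(-1,-1,1,0)$, $U=[3]$ and
$[\alpha^2]=[2]$. By Theorem \ref{main}, this is a nilsoliton with
$\beta=-3$. The original basis does not diagonalize $\Ric$, and it gives
\[
U[\alpha^2]=\begin{bmatrix}3&2\\2&3\end{bmatrix}
\begin{bmatrix}1\\1\end{bmatrix}=\begin{bmatrix}5\\5\end{bmatrix}.
\]
This is a multiple of $\one$, but it is not $-2\beta\one$.
\end{example}

\section{Solutions of $Uv=-2\beta\one$}\label{solutions}

\subsection{Proof of Theorem \ref{polytope}}
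The arguments for consistency and for the constancy of $\Ric$ are
Payne's (Sections 7 and 8 of \cite{payne}). Putting them first removes
the need for a division into cases.

\begin{proof}
Since $x^TUx=\|Y^Tx\|^2$, we have $\ker U=\ker Y^T$. Taking orthogonal
complements, $U$ and $Y$ have the same range. This range contains
$\one=Y\one$, so \eqref{system} is consistent. The vector $Y^Tv$ is the
same for all solutions $v$, and hence so is $s=\one^Tv=\one^TY^Tv$.
Moreover $Y^Tv\ne0$ because $Uv\ne0$, so $-2\beta s=v^TUv>0$ and $s>0$.

The nonnegative solutions are the intersection of an affine space with
the compact simplex $\{v\ge0 : \one^Tv=s\}$. They therefore form a
compact convex polytope, possibly empty. Suppose that $P$ is nonempty.
It is open in the solution space, so the polytope has dimension
$\dim\ker U$ and contains $P$ in its relative interior. A coordinate
that vanished at a relative interior point would vanish on the whole
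polytope, and so on $P$. Thus $P$ is the whole relative interior.

Finally, an element of $\Omega_\Lambda$ is specified by the signs and
the squares of its $m$ nonzero structure constants. This gives the
homeomorphism with $\{\pm1\}^m\times P$. By \eqref{column}, the diagonal
of $\Ric$ is $-\frac12Y^Tv$, which does not depend on the solution $v$.
\end{proof}

\subsection{Proof of Theorem \ref{types}}
The separation of a vector into positive and negative parts used below
is a classical device from the theory of reflection groups (compare
Chapter V, \S3 of \cite{bourbaki}).

\begin{proof}
Let $v$ be any solution of \eqref{system}. Then
$cAv=Uv-ds\one=c\nu\one$. As $s>0$, every $x\in\R^m$ is uniquely of the
form $x=tv+w$ with $\one^Tw=0$. Using $v^TUw=-2\beta\one^Tw=0$, we find
\[
Ax=t\nu\one+\tfrac1cUw,\qquad v^TAx=t\nu s,\qquad
x^TAx=t^2\nu s+\tfrac1c\|Y^Tw\|^2 .
\]
By the third formula, $A$ is positive semidefinite if and only if
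$\nu\ge0$. By the first two, $Ax=0$ if and only if $t\nu=0$ and $Uw=0$.
Since $\ker U$ is orthogonal to $\one$, it follows that $\ker A=\ker U$
when $\nu\ne0$, and that $\ker A=\R v\oplus\ker U$ when $\nu=0$.

Now assume that $\nu>0$, or that $\nu=0$ and $A$ is indecomposable.
Write $v=v^+-v^-$, where $v^+$ and $v^-$ are nonnegative and have
disjoint supports. Then
\[
0\le\nu\,\one^Tv^-+(v^-)^TAv^-=(v^-)^TAv^+\le0,
\]
because the last product involves only off-diagonal entries of
$A=(a_{pq})$. Hence $(v^-)^TAv^-=0$. By semidefiniteness $Av^-=0$, and
so $Av^+=\nu\one$. For any index $p$ with $v^+_p=0$, we get
\[
0\le\nu=\sum_{q\ne p}a_{pq}v^+_q\le0 .
\]
If such indices existed, then $\nu=0$, and $a_{pq}=0$ for all $p$
outside and all $q$ inside the support of $v^+$. That support is
nonempty since $s>0$, so $A$ would be decomposable, contrary to our
assumption.

Thus every solution is positive. No line consists of positive vectors,
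so the solution is unique and $\ker U=0$. The description of $\ker A$
now shows that $A$ is positive definite if $\nu>0$, and that
$\ker A=\R v$ if $\nu=0$.
\end{proof}

\subsection{An example}

\begin{example}\label{square}
Take $\beta=-10$ and the set
\[
\Lambda=\{(1,2,4),(1,4,5),(1,5,6),(2,3,5),(3,4,6)\}
\]
from Section 6.3 of \cite{payne}. The kernel of $Y^T$ is spanned by
$(1,0,-1,-1,1)^T$, and the solutions of \eqref{system} are
\[
v=(1+t,\,4,\,9-t,\,8-t,\,t)^T,\qquad t\in\R .
\]
They are positive for $0<t<8$. Now adjoin to $\Lambda$ a second copy of
itself, with all indices increased by six. The Gram matrix becomes block
diagonal with two equal blocks. For this index set $P$ is an open
square, which is not the interior of a simplex.
\end{example}

\end{document}
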